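\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[text={6.5in,9in},centering]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{define}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[The generalized Morse index theorem]{A short proof of the generalized Morse index theorem for non-Hamiltonian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the generalized Morse index theorem of Baird, Cornwell, Cox, Jones and Marangell, which bounds the number of positive eigenvalues of a non-selfadjoint reaction--diffusion operator in terms of conjugate points. The proof rests on two facts. The index that counts conjugate points is given by the Pr\"ufer angle of a determinant, and a single quadratic inequality excludes both large eigenvalues and short intervals. We also give short proofs of two companion results by the same authors: the construction of hyperplane Maslov--Arnold spaces, and the characterization of the Turing instability by a nonzero index.
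\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Maslov index converts an eigenvalue count for a Hamiltonian system into a question about how a path of subspaces winds. It can do so because, by a theorem of Arnold \cite{A67}, intersections with a fixed subspace define an integral cohomology class on the Lagrangian Grassmannian. Baird, Cornwell, Cox, Jones and Marangell \cite{BCCJM} found open, dense subsets of the full Grassmannian $G = Gr_n(\R^{2n})$ with the same property, and used them to prove a Morse index theorem for systems that are not Hamiltonian. Our purpose is to simplify the proof of that theorem. We begin with their definitions.

The \emph{train} of $P \in G$ is the set $\cZ_P = \{W \in G : W \cap P \neq \{0\}\}$. The planes with $\dim(W \cap P) = 1$ form a smooth hypersurface $\cZ_P^1$ in $G$. A loop is \emph{sufficiently generic} if it is smooth and meets the train only transversely, at points of $\cZ_P^1$.

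\begin{define}\label{def:MA}
Let $\cM \subseteq G$, $P \in G$ and $\alpha \in H^1(\cM;\Z)$. The triple $(\cM,P,\alpha)$ is a \emph{Maslov--Arnold space} if $\alpha$ has infinite order and $\cZ_P^1 \cap \cM$ can be co-oriented so that every sufficiently generic loop $\gamma$ in $\cM$ has signed intersection number $\langle \alpha,[\gamma]\rangle$ with the train. For any continuous loop, $\langle \alpha,[\gamma]\rangle$ is called the \emph{generalized Maslov index}.
\end{define}

The examples come from alternating $n$-forms on $\R^{2n}$. The kernel of such a form $\omega$ is the space of vectors $v$ for which $\omega(v,\cdot,\ldots,\cdot) = 0$.

\begin{define}\label{def:hyper}
Let $\omega_1,\omega_2$ be linearly independent $n$-forms such that $P = \ker\omega_1$ has dimension $n$, and let the \emph{hyperplane} $H_i \subseteq G$ be the set of planes on which $\omega_i$ vanishes. The associated \emph{hyperplane space} is $\cM = G \setminus (H_1 \cap H_2)$.
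\end{define}

Every hyperplane space is a Maslov--Arnold space (Theorem~\ref{thm:MA}). The generalized Morse index theorem (Theorem~\ref{thm:Morse}) applies the resulting index to problems such as
\[
    D v'' + V(x) v = \lambda v, \qquad v(0) = v(L) = 0,
\]
where the real matrix $V(x)$ need not be symmetric. Under an invariance condition, it gives
\[
    \#\{\text{positive eigenvalues}\} \geq \#\{\text{conjugate points in } (0,L)\} - \m,
\]
where $\m$ is the index of the loop traced by the solution space as $(x,\lambda)$ runs around a rectangle $[\delta,L] \times [0,\lambda_\infty]$. Throughout, $\#$ counts without multiplicity.

Since the rectangle is part of the statement, we keep the outline of \cite{BCCJM}: there are no intersections on the top or left sides, and all intersections on the bottom are positive. The argument becomes shorter in three places.

\begin{enumerate}
\item \emph{The left side needs no argument of its own.} In \cite[Lemmas 4.4 and 4.7]{BCCJM} it is handled by cases. The Dirichlet case takes $n$ derivatives of a normalized Pl\"ucker coordinate, through a chain of forms $\omega_1,\ldots,\omega_{n+1}$, and then uses compactness. We observe that the energy estimate for the top side already contains the result, if one keeps a square term that is otherwise discarded. This also gives an explicit range for $\delta$.

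\item \emph{Positivity on the bottom is the chain rule.} Along the flow, the two forms take the values $f$ and $\partial_x f$ for one scalar function $f$. The normalization by Gram determinants and the evolution equations of \cite[Lemmas 4.3 and 4.4]{BCCJM} are not needed.

\item \emph{The topology reduces to matrix algebra.} A cofactor replaces the normal bundle and fibre bundle arguments of \cite[Lemmas 3.2 and 3.3]{BCCJM}. Changing one column of a matrix replaces the repeated contraction of forms based on \cite[Lemma 3.5]{BCCJM}.
\end{enumerate}

No result of \cite{BCCJM} is used in the proofs. We need only linear algebra, the basic theory of linear ordinary differential equations, and the degree of a circle map.

\subsection*{Outline of paper}
Section~\ref{sec:background} describes the setting and the earlier work we draw on. Section~\ref{sec:MA} defines the index of a path and shows that hyperplane spaces are Maslov--Arnold spaces. Section~\ref{sec:counting} states and proves the main theorem; from Section~\ref{sec:MA} it uses only Section~\ref{sec:index}. Section~\ref{sec:Turing} treats the Turing instability.

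\section{Background and motivation}\label{sec:background}

Linearizing the reaction--diffusion system $u_t = D u_{xx} + F(u)$ about a steady state $\bar u$ on $[0,L]$ produces the operator
\begin{equation}\label{Ldef}
    \cL = D \frac{d^2}{dx^2} + V(x),
\end{equation}
where $D = \diag(d_1,\ldots,d_n)$ has positive diagonal entries and $V = \nabla F(\bar u)$. We allow $V$ to be any continuous real $n \times n$ matrix function on $[0,L]$. A positive eigenvalue of $\cL$ makes $\bar u$ linearly unstable. The classical Maslov index counts these eigenvalues when $V$ is symmetric, but Turing's mechanism for pattern formation \cite{T52} requires a non-symmetric $V$.

The theorems below are due to \cite{BCCJM}, as are several ingredients of our proofs. These are the two forms in Section~\ref{sec:forms}, the integration by parts and the upper bound on $\lambda$ in Lemma~\ref{lem:estimate}, the idea of testing $\alpha$ on a pencil of planes, and the product formula \eqref{product}. It is also noted in \cite[Section 5.4]{BCCJM} that invariance fails exactly at the multiple zeros of a determinant.

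The closest later work is by Howard, who developed a renormalized oscillation theory for the hyperplane index \cite{H22} and applied the index to waves on the line \cite{H23}. As in \cite{H22}, we evaluate the forms on unnormalized frames, read the direction of a crossing from their ratio, and state the eigenvalue bound with an absolute value. The main theorem of \cite{H22} concerns a different count, namely intersections of two evolving subspaces at the ends of a given spectral interval. Portaluri, Wu and Yang \cite{PWY} prove another non-selfadjoint index theorem, based on the Brouwer degree of a complex determinant. Finally, counting the zeros of a function $f$ through the angle of the pair $(f,f')$ is classical; see Pr\"ufer \cite{P26}, and \cite{HW18} for a recent treatment.

\section{Maslov--Arnold spaces}\label{sec:MA}

A \emph{frame} for $W \in G$ is a matrix $Z = \binom{X}{Y}$, with $n \times n$ blocks, whose columns are a basis of $W$. We write $\omega(Z)$ for the value of an $n$-form on these columns, so that $\omega(ZM) = \omega(Z)\det M$ for every $n \times n$ matrix $M$.

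Fix a hyperplane space $\cM$. The form $\omega_1$ descends to a volume form on $\R^{2n}/P$, so there are linear coordinates in which
\begin{equation}\label{omega1}
    P = \{0\} \times \R^n, \qquad \omega_1(Z) = \det X.
\end{equation}
Since $\dim(W \cap P) = \dim\ker X$, we have $H_1 = \cZ_P$. In particular, the open set $\cM$ contains every plane transverse to $P$, and so is dense in $G$. It carries the smooth map
\[
    \phi \colon \cM \to \R P^1, \qquad \phi(W) = [\omega_1(Z) : \omega_2(Z)].
\]
We orient $\R P^1$ by the covering $\theta \mapsto [\sin\pi\theta : \cos\pi\theta]$ and let $\alpha$ be the pullback under $\phi$ of the positive generator of $H^1(\R P^1;\Z)$. Thus $\langle\alpha,[\gamma]\rangle$ is the degree of $\phi\circ\gamma$ for every loop $\gamma$ in $\cM$.

\subsection{The index of a path}\label{sec:index}

For a continuous path $\gamma \colon [a,b] \to \cM$ there is a continuous function $\theta$, unique up to adding an integer, with $\phi(\gamma(t)) = [\sin\pi\theta(t) : \cos\pi\theta(t)]$. We call $t$ a \emph{crossing} if $\gamma(t) \cap P \neq \{0\}$, or equivalently if $\theta(t) \in \Z$.

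\begin{define}\label{def:index}
The \emph{hyperplane index} of $\gamma$ is $\Ind(\gamma;P) = \lfloor\theta(b)\rfloor - \lfloor\theta(a)\rfloor$.
\end{define}

This is the index of \cite[Definitions 3.6 and 3.7]{BCCJM}, where the angle used is $\pi + 2\pi\theta$. It is additive under concatenation. For a loop it equals $\theta(b) - \theta(a) = \langle\alpha,[\gamma]\rangle$.

\begin{lemma}\label{lem:index}
Let $\gamma \colon [a,b] \to \cM$ be continuous.
\begin{enumerate}
\item The number of crossings is at least $|\Ind(\gamma;P)|$.
\item Suppose $\gamma$ has a $C^1$ frame $Z(t)$, and put $f = \omega_1(Z)$, $g = \omega_2(Z)$. If $f' \neq 0$ at every crossing, then
\begin{align*}
    \Ind(\gamma;P) ={}& \#\{\text{crossings in $(a,b]$ with } f'/g > 0\} \\
    &- \#\{\text{crossings in $[a,b)$ with } f'/g < 0\}.
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
The closed interval with endpoints $\theta(a)$ and $\theta(b)$ contains at least $|\Ind(\gamma;P)|$ integers, and $\theta$ attains each of them. This proves (1).

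Near a crossing we have $\tan\pi\theta = f/g$, so at the crossing $\pi\theta' = f'/g \neq 0$. The crossings are therefore isolated, hence finite in number. The function $\lfloor\theta\rfloor$ rises by one on arriving at a crossing with $\theta' > 0$, falls by one on leaving a crossing with $\theta' < 0$, and has no other jumps. This proves (2).
\end{proof}

\subsection{Hyperplane spaces}

The following is \cite[Theorem 3.4]{BCCJM}.

\begin{theorem}\label{thm:MA}
For every hyperplane space, $(\cM,P,\alpha)$ is a Maslov--Arnold space, and the generalized Maslov index of a loop $\gamma$ is the degree of $\phi\circ\gamma$.
\end{theorem}

\begin{proof}
The statement about the degree was noted above. The ratio $r = \omega_1/\omega_2$ is a smooth function on $G \setminus H_2$, with zero set $\cZ_P \cap \cM$. At a point of $\cZ_P^1 \cap \cM$ the block $X$ has rank $n-1$, so it has a nonzero cofactor. The cofactors are the partial derivatives of $\det X$, so $dr \neq 0$ there, and $dr$ co-orients $\cZ_P^1 \cap \cM$. At each crossing of a sufficiently generic loop we have $f'/g = dr(\dot\gamma) \neq 0$. By Lemma~\ref{lem:index}(2), the intersection number is $\Ind(\gamma;P) = \langle\alpha,[\gamma]\rangle$.

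It remains to show that $\alpha$ has infinite order. Let $p(Y) = \omega_2\binom{I}{Y}$. If $p$ were a constant $c$, then
\[
    \omega_2(Z) = p(YX^{-1})\det X = c\,\omega_1(Z)
\]
whenever $X$ is invertible, and by continuity $\omega_2 = c\,\omega_1$. So $p$ is not constant. Since we can pass between any two matrices one column at a time, there are $Y_0, Y_1$ that differ in a single column and have $p(Y_0) \neq p(Y_1)$. Let $u_0,u_1$ be the columns in which $\binom{I}{Y_0}$ and $\binom{I}{Y_1}$ differ, and let $Z(s,t)$ be the matrix with $su_0 + tu_1$ in that position and the common columns elsewhere. Then
\[
    \omega_1(Z(s,t)) = s + t, \qquad \omega_2(Z(s,t)) = s\,p(Y_0) + t\,p(Y_1).
\]
This pair is an invertible linear function of $(s,t)$. Hence the column spans of $Z(s,t)$, for $[s:t] \in \R P^1$, form a loop in $\cM$ whose composition with $\phi$ is a homeomorphism of $\R P^1$. On this loop $\alpha$ takes the value $\pm1$.
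\end{proof}

\section{Counting unstable eigenvalues with a determinant}\label{sec:counting}

We impose on \eqref{Ldef} the boundary conditions $(v(0),Dv'(0)) \in P_0$ and $(v(L),Dv'(L)) \in P_1$. The Dirichlet and Robin subspaces are
\[
    P_D = \{0\}\times\R^n, \qquad P_R = \{(q,\Theta q) : q \in \R^n\},
\]
where $\Theta$ is an arbitrary real $n \times n$ matrix. For real $\lambda$, let
\[
    W(x,\lambda) = \big\{ (v(x),Dv'(x)) : Dv'' + Vv = \lambda v,\ (v(0),Dv'(0)) \in P_0 \big\} \in G.
\]
Then $\lambda$ is an eigenvalue of $\cL$ exactly when $W(L,\lambda) \cap P_1 \neq \{0\}$. A \emph{conjugate point} is an $x$ with $W(x,0) \cap P_1 \neq \{0\}$.

The main result is \cite[Theorem 4.1]{BCCJM}, with an absolute value added in \eqref{Morse1}.

\begin{theorem}\label{thm:Morse}
Let $P_1 = P_D$, and let $P_0$ be the Dirichlet subspace or a Robin subspace.
\begin{enumerate}
\item There is a number $\lambda_\infty > 0$ such that $W(x,\lambda)$ is transverse to $P_1$ whenever $0 < x \leq L$ and $\lambda \geq \lambda_\infty$.

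\item Fix any such $\lambda_\infty$. Let $\cM = G \setminus (H_1 \cap H_2)$ be a hyperplane space with $\ker\omega_1 = P_1$ that satisfies the invariance condition
\begin{equation}\label{inv}
    W(x,0) \in \cM \ \text{ for } 0 < x \leq L, \qquad
    W(L,\lambda) \in \cM \ \text{ for } 0 \leq \lambda \leq \lambda_\infty.
\end{equation}
For all sufficiently small $\delta > 0$, $W$ maps the counterclockwise boundary of $[\delta,L]\times[0,\lambda_\infty]$ to a loop in $\cM$, and the generalized Maslov index $\m$ of this loop satisfies
\begin{equation}\label{Morse1}
    \#\{\text{nonnegative eigenvalues of } \cL\} \geq
    \Big| \Ind\big(W(\cdot,0)|_{[\delta,L]};P_1\big) - \m \Big|.
\end{equation}

\item The hyperplane $H_2$ can be chosen so that, whenever \eqref{inv} holds and $\delta > 0$ is sufficiently small,
\begin{align}
    \Ind\big(W(\cdot,0)|_{[\delta,L]};P_1\big) &= \#\{\text{conjugate points in } (0,L]\}, \label{Morse2}\\
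    \#\{\text{nonnegative eigenvalues of } \cL\} &\geq \#\{\text{conjugate points in } (0,L]\} - \m, \label{Morse3}\\
    \#\{\text{positive eigenvalues of } \cL\} &\geq \#\{\text{conjugate points in } (0,L)\} - \m. \label{Morse4}
\end{align}
\end{enumerate}
\end{theorem}

A contractible loop has index zero, so we also recover \cite[Corollary 4.2]{BCCJM}.

\begin{cor}
If $W$ maps all of $(0,L]\times[0,\lambda_\infty]$ into the space $\cM$ of part \textup{(3)}, then $\m = 0$, and $\cL$ has at least as many positive eigenvalues as there are conjugate points in $(0,L)$.
\end{cor}

We choose $H_2$ in Section~\ref{sec:forms}, prove the one estimate we need in Section~\ref{sec:estimate}, and deduce the theorem in Section~\ref{sec:proof}.

\subsection{Choosing the hyperplanes}\label{sec:forms}

For part (3) we take
\begin{equation}\label{forms}
    \omega_1\binom{X}{Y} = \det X, \qquad
    \omega_2\binom{X}{Y} = \frac{d}{ds}\bigg|_{s=0} \det\big(X + sD^{-1}Y\big).
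\end{equation}
For each $s$, the last determinant is alternating and multilinear in the columns of $\binom{X}{Y}$, so $\omega_2$ is an $n$-form. It is not a multiple of $\omega_1$, because $\omega_2\binom{I}{Y} = \tr(D^{-1}Y)$ is not constant. Expanding by rows shows that it is the form used in \cite[Section 4.2]{BCCJM}.

Let $X(x,\lambda)$ be the matrix solution of $DX'' + VX = \lambda X$ for which $\binom{X}{DX'}$ is a fixed frame of $P_0$ at $x = 0$. Then $Z = \binom{X}{DX'}$ is a $C^1$ frame for $W(x,\lambda)$. With $f = \det X$, the chain rule gives
\begin{equation}\label{prufer}
    \omega_1(Z) = f, \qquad \omega_2(Z) = \partial_x f.
\end{equation}
In other words, $\pi\theta$ is the Pr\"ufer angle of $f$.

\subsection{Locating the crossings}\label{sec:estimate}

Let $d_0 = \min_j d_j$, and choose $K > 0$ with $\|V(x)\| \leq K$ on $[0,L]$. Put $C = 0$ if $P_0 = P_D$ and $C = \|\Theta\|$ if $P_0 = P_R$, so that
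\begin{equation}\label{boundary}
    -\langle p,q\rangle \leq C|q|^2 \quad \text{for all } (q,p) \in P_0.
\end{equation}

\begin{lemma}\label{lem:estimate}
If $W(\ell,\lambda) \cap P_D \neq \{0\}$ for some $0 < \ell \leq L$ and $\lambda \geq 0$, then
\[
    \lambda \leq \lambda_0 := K + \frac{C^2}{d_0} \qquad\text{and}\qquad
    \ell \geq \delta_0 := \frac14\sqrt{\frac{d_0}{\lambda_0}}.
\]
\end{lemma}

\begin{proof}
There is a nonzero real solution of $Dv'' + Vv = \lambda v$ with $(v(0),Dv'(0)) \in P_0$ and $v(\ell) = 0$. Using the norm of $L^2(0,\ell)$, scale it so that $\|v\| = 1$, and let $t = \|v'\|$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{sup}
    |v(x)|^2 = -2\int_x^\ell \langle v,v'\rangle \leq 2t \qquad \text{for } 0 \leq x \leq \ell.
\end{equation}
Pair the equation with $v$ and integrate by parts. Using \eqref{boundary}, and \eqref{sup} at $x = 0$, we get
\begin{align*}
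    \lambda &= -\langle Dv'(0),v(0)\rangle - \int_0^\ell \langle Dv',v'\rangle + \int_0^\ell \langle Vv,v\rangle \\
    &\leq 2Ct - d_0t^2 + K
    = \lambda_0 - d_0\Big(t - \frac{C}{d_0}\Big)^2.
\end{align*}
Hence $\lambda \leq \lambda_0$. Since $\lambda \geq 0$, the same inequality gives $t \leq C/d_0 + \sqrt{\lambda_0/d_0} \leq 2\sqrt{\lambda_0/d_0}$. Integrating \eqref{sup} over $[0,\ell]$ gives $1 \leq 2t\ell$, and so $\ell \geq \delta_0$.
\end{proof}

\subsection{Eigenvalues and conjugate points}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:Morse}]
(1) By Lemma~\ref{lem:estimate}, any $\lambda_\infty > \lambda_0$ will do.

(2) Let $0 < \delta < \min\{\delta_0,L\}$. There are no crossings on the top of the rectangle, by the choice of $\lambda_\infty$, and none on the left side, by Lemma~\ref{lem:estimate}. So these two sides are mapped into $\cM$ and have index zero. The other two sides are mapped into $\cM$ by \eqref{inv}, and additivity gives
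\begin{equation}\label{box}
    \m = \Ind\big(W(\cdot,0)|_{[\delta,L]};P_1\big) + \Ind\big(W(L,\cdot)|_{[0,\lambda_\infty]};P_1\big).
\end{equation}
Every crossing of the last path is a nonnegative eigenvalue, so \eqref{Morse1} follows from Lemma~\ref{lem:index}(1).

(3) Use the forms \eqref{forms}. Along the bottom, \eqref{prufer} says that $g = f'$ in the notation of Lemma~\ref{lem:index}. At a crossing $g \neq 0$ by \eqref{inv}, so $f'/g = 1$. By Lemma~\ref{lem:index}(2), the index of the bottom is the number of conjugate points in $(\delta,L]$. There are none in $(0,\delta]$ by Lemma~\ref{lem:estimate}, which proves \eqref{Morse2}, and \eqref{Morse3} then follows from \eqref{Morse1}. Finally, $0$ is an eigenvalue if and only if $L$ is a conjugate point. Omitting $\lambda = 0$ and $x = L$ therefore lowers both sides of \eqref{Morse3} by the same amount, which gives \eqref{Morse4}.
\end{proof}

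\begin{rem}
The proof uses nothing about $D$ and $P_0$ beyond the inequalities $\langle D\xi,\xi\rangle \geq d_0|\xi|^2$ and \eqref{boundary}. The theorem thus holds for every real matrix $D$ with positive definite symmetric part, and every $P_0 \in G$ that satisfies \eqref{boundary} for some $C \geq 0$. For example, one may impose Dirichlet conditions at $x = 0$ on some components and Neumann conditions on the rest.
\end{rem}

\section{Application to the Turing instability}\label{sec:Turing}

Let $n = 2$, $D = \diag(1,d)$ with $d > 0$, and $P_0 = P_1 = P_D$. Let $V$ be a constant matrix $A = (a_{ij})$ with $\det A > 0$ and $\tr A < 0$. The classical condition for a Turing instability is
\begin{equation}\label{Turing}
    a_{22} + d a_{11} > 2\sqrt{d\det A}.
\end{equation}
We use the forms \eqref{forms}, and say that $\m$ is \emph{defined} for a given $L$ if \eqref{inv} holds. The last sentence of the next theorem is \cite[Theorem 5.9]{BCCJM}. In that paper $\m$ is found to be twice the number of maxima of the eigenvalue curves, by summing local indices inside the rectangle. We compute it directly from \eqref{box}.

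\begin{theorem}\label{thm:Turing}
If \eqref{Turing} fails, then $\m = 0$ whenever it is defined. If \eqref{Turing} holds, then there is a number $\mu_c > 0$, depending only on $A$ and $d$, such that
\begin{equation}\label{mformula}
    \m = 2\left\lfloor \frac{L\sqrt{\mu_c}}{\pi} \right\rfloor
\end{equation}
whenever $\m$ is defined, and for some $L$ it is defined and equal to $2$. In particular, \eqref{Turing} holds if and only if $\m$ is defined and nonzero for some $L$.
\end{theorem}

\begin{proof}
The eigenvalues $\mu_\pm(\lambda)$ of $M = D^{-1}(A - \lambda I)$ are the roots in $\mu$ of
\[
    h(\mu,\lambda) = \det(A - \lambda I - \mu D) = \lambda^2 + \big((1+d)\mu - \tr A\big)\lambda + q(\mu),
\]
where $q(\mu) = d\mu^2 - (a_{22} + da_{11})\mu + \det A$. For $\mu,\lambda \geq 0$ we have $\partial_\lambda h \geq -\tr A > 0$. The solution of $X'' = -MX$ with $X(0) = 0$ and $X'(0) = I$ is the power series $\sin(x\sqrt M)/\sqrt M$ in $M$. Putting $M$ in triangular form, we find
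\begin{equation}\label{product}
    f = \det X = s_- s_+, \qquad s_\pm = \frac{\sin(x\sqrt{\mu_\pm})}{\sqrt{\mu_\pm}}.
\end{equation}
For $x > 0$, the factor $s_\pm$ vanishes exactly when $\mu_\pm = (j\pi/x)^2$ for an integer $j \geq 1$, and these zeros are simple in $x$. By \eqref{prufer}, $W(x,\lambda)$ lies outside $\cM$ exactly when both factors vanish.

Suppose \eqref{Turing} fails. Then $q(\mu) \geq 0$ for $\mu > 0$, so $h(\mu,\lambda) \geq 0$ for $\mu > 0$ and $\lambda \geq 0$. Every positive root of $h(\cdot,\lambda)$ is thus double, and the two factors can only vanish together. If $\m$ is defined, the loop therefore has no crossings, and $\m = 0$.

Now suppose \eqref{Turing} holds, so that $q$ has roots $0 < \mu_-(0) < \mu_+(0)$. The convex quadratic $h(\cdot,\lambda)$ is positive at $\mu = 0$ for all $\lambda \geq 0$. By the lower bound on $\partial_\lambda h$, the interval
\[
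    \{\mu > 0 : h(\mu,\lambda) \leq 0\} = [\mu_-(\lambda),\mu_+(\lambda)]
\]
shrinks as $\lambda$ increases, becomes a point $\mu_c$ at some $\lambda_c > 0$, and is empty afterwards. For $0 \leq \lambda < \lambda_c$, the formula $\mu_\pm' = -\partial_\lambda h/\partial_\mu h$ gives $\mu_-' > 0 > \mu_+'$.

Assume $\m$ is defined, and let $N(\mu) = \lfloor L\sqrt\mu/\pi\rfloor$ be the number of $j \geq 1$ with $(j\pi/L)^2 \leq \mu$. Exactly one factor vanishes at each crossing of the loop. By \eqref{Morse2}, the bottom has index $N(\mu_-(0)) + N(\mu_+(0))$. A crossing on the right side has $\lambda < \lambda_c$, and if $s_\pm$ is the vanishing factor, then
\[
    \frac{\partial_\lambda f}{\partial_x f} = \frac{\partial_\lambda s_\pm}{\partial_x s_\pm} = \frac{L\mu_\pm'}{2\mu_\pm}.
\]
So Lemma~\ref{lem:index}(2) counts $+1$ for each $(j\pi/L)^2$ in $(\mu_-(0),\mu_c)$ and $-1$ for each one in $(\mu_c,\mu_+(0)]$. None of these numbers equals $\mu_c$, by \eqref{inv}. The right side thus has index
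\[
    \big[N(\mu_c) - N(\mu_-(0))\big] - \big[N(\mu_+(0)) - N(\mu_c)\big],
\]
and \eqref{box} gives $\m = 2N(\mu_c)$, which is \eqref{mformula}.

Finally, choose $\lambda_1 \in (0,\lambda_c)$ so close to $\lambda_c$ that $\mu_+(\lambda_1) < 4\mu_-(\lambda_1)$, and put $L = \pi/\sqrt{\mu_-(\lambda_1)}$. Then
\[
    \mu_-(0) < (\pi/L)^2 < \mu_c < \mu_+(\lambda_1) < (2\pi/L)^2.
\]
On the two segments in \eqref{inv}, the factor $s_-$ vanishes only at $(L,\lambda_1)$, and $s_+$ is nonzero there. Hence $\m$ is defined, and it equals $2$ by \eqref{mformula}.
\end{proof}

\end{document}
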